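\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}[lem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}

\begin{document}

\centerline{\LARGE\sf A short proof of the}
\smallskip
\centerline{\LARGE\sf hyperelliptic Szpiro inequality}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of the inequality $N\le(4g+2)D$ of
Bogomolov, Katzarkov and Pantev. Here $N$ counts the vanishing cycles
and $D$ the singular fibers of a semistable hyperelliptic symplectic
fibration of genus $g$ over the sphere. The proof needs no section,
allows separating vanishing cycles, and gives the optimal bound
$N\le(2g+3+1/g)(D-2)$ when $D>0$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

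Szpiro's inequality \cite{Sz} limits how far the nodes of a semistable
family of elliptic curves over ${\mathbb C}{\mathbb P}^1$ can cluster:
if $N$ nodes lie in $D$ fibers, then $N\le 6D$. Amor\'os, Bogomolov,
Katzarkov and Pantev \cite{ABKP} derived this from the monodromy alone.
The last three authors \cite{BKP} went on to obtain $N\le(4g+2)D$ for
semistable hyperelliptic symplectic fibrations of genus $g$ that have a
topological section and no separating vanishing cycles. This note gives
a short proof of the following stronger statement.

\begin{thm}\label{thm-main}
Suppose that a semistable hyperelliptic symplectic fibration
$f:X\to S^2$ of genus $g\ge1$ has $N$ vanishing cycles and $D\ge1$
singular fibers. Then
\[
N\;\le\;\frac{(g+1)(2g+1)}{g}\,(D-2).
\]
In particular $N\le(4g+2)D$.
\end{thm}

Since $N=0$ when $D=0$, this contains the theorem of \cite{BKP}.

Two other generalizations of Szpiro's inequality are relevant. Beauville
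\cite{Be} deduced $N<(4g+2)(D-2)$, for nontrivial algebraic semistable
families of genus $g\ge2$, from the slope and canonical class
inequalities. Braungardt and Kotschick \cite{BK} deduced $N\le 6g(D-1)$,
for nontrivial semistable symplectic fibrations, from results of
Seiberg--Witten theory. Neither bound implies that of \cite{BKP} for
$g\ge2$. One can recover the latter by combining the Betti number
estimates of \cite[\S2]{BK} with Endo's signature formula \cite{En}, but
the main work is then done by Endo's computation with the Meyer cocycle.

We keep the plan of \cite{ABKP,BKP}: lift the monodromy relation to a
larger group, and compare a degree with a displacement. In \cite{BKP}
the displacement is measured on the universal cover of a Lagrangian
Grassmannian. That requires splitting a central extension of the braid
group, studying a semigroup in $\widetilde{Sp}(2g,\R)$, and evaluating
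the relators of the hyperelliptic mapping class group. Here we measure
instead the rotation around each of the $2g+2$ branch points, and all
three steps disappear. The degree is read off from annuli, and the
displacement estimate is the inequality
$\lceil a\rceil+\lceil -a\rceil\le1$. No group presentation, signature
or lemma of \cite{BKP} is used. We quote only textbook facts about
surfaces, and state each where it is needed.

The tools themselves are known. Mapping class groups that permute framed
points are used by Baykur and Hayano \cite{BHa}. Counting twists on a
planar surface by capping off holes is the method of Plamenevskaya and
Van Horn-Morris \cite{PV}; see also \cite[\S2.1]{BMV}. The action on the
line at infinity is due to Nielsen and Thurston \cite{SW}. Smith
\cite{Sm} applied it to Lefschetz fibrations, and \cite[\S6]{BKP}
proposes it for the study of sections. Our estimate for this action is
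the Milnor--Wood argument \cite{Wo}, used for sections of surface
bundles by Morita \cite{Mo} and familiar from the fractional Dehn twist
coefficient \cite{FHT}. What we add is the observation that these tools,
applied at all branch points at once, give the Szpiro inequality with
its best constant.

Section~\ref{sec-setup} moves the monodromy to a punctured sphere.
Sections~\ref{sec-degree} and~\ref{sec-displacement} define the degree
and the displacement, and section~\ref{sec-proof} compares them.
Section~\ref{sec-remarks}, which the proof does not need, treats
sharpness and bases of higher genus.

\section{Hyperelliptic monodromy on the sphere}\label{sec-setup}

We follow the conventions of \cite{BKP}. The map $f$ has $N$ critical
points, several of which may share a fiber. Near each of them it has the
form $z_1^2+z_2^2$ in complex coordinates compatible with the
orientations. Let $C$ be a smooth fiber. The monodromy $\mu_j$ around
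the $j$-th singular fiber is the product of the Dehn twists about
$N_j\ge1$ disjoint simple closed curves in $C$, its vanishing cycles.
All twists in this note are right-handed. We have $N=\sum N_j$ and
\begin{equation}\label{eq-relation}
\mu_1\mu_2\cdots\mu_D=1 .
\end{equation}

\emph{Semistable} means that no component of the smooth locus of a fiber
is a once-punctured sphere. Hence no vanishing cycle bounds a disc, since
an innermost one would produce such a component. \emph{Hyperelliptic}
means that the $\mu_j$ lie in the centralizer $\Delta_g$, in the mapping
class group of $C$, of the covering involution $\iota$ of a branched
double cover $C\to S^2$. We use nothing else about $f$.

Put $n=2g+2$. Let $S$ be the sphere punctured at the $n$ branch points,
which we label $1,\dots,n$. Let $\Gamma_n$ be its mapping class group, in
which punctures may be permuted. A simple closed curve in $S$ is
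\emph{essential} if it has at least two punctures on each side.

For $g\ge2$, the Birman--Hilden theorem \cite{BH}, \cite[\S9.4]{FM} says
that every class in $\Delta_g$ has a representative commuting with
$\iota$, and that passing to the induced map of $S$ is a well-defined
homomorphism $\rho:\Delta_g\to\Gamma_n$. For $g=1$ we take
$C=\R^2/\Z^2$ and $\iota=-1$, and define $\rho$ on $\Delta_1=SL(2,\Z)$
by using linear representatives.

Give $S$ a complete hyperbolic metric of finite area. For each puncture
$i$ choose a uniformization $p_i:\HH\to S$ by the upper half-plane that
puts this puncture at $\infty$, with stabilizer generated by
$z\mapsto z+1$. Let $B=\{\operatorname{Im}z\ge r\}$, with $r$ so large
that the sets $U_i=p_i(B)\cong B/\Z$ are disjoint punctured discs.

\begin{defi}
A diffeomorphism $\phi$ of $S$ is \emph{framed} if
$\phi\circ p_i=p_{\phi(i)}$ on $B$ for every $i$, where
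$i\mapsto\phi(i)$ is the induced permutation of the punctures. We write
$G$ for the group of framed diffeomorphisms modulo isotopy through framed
diffeomorphisms.
\end{defi}

Twists in $G$ are taken about curves that avoid the $U_i$. Let $\delta_i$
be the twist about a curve parallel to $\partial U_i$. Capping boundary
circles with punctured discs kills exactly the subgroup generated by the
boundary twists \cite[Theorem~3.18]{FM}. Thus
\begin{equation}\label{eq-kernel}
\ker(G\to\Gamma_n)=\{\delta_1^{k_1}\cdots\delta_n^{k_n} : k_i\in\Z\}.
\end{equation}

\begin{lem}\label{lem-lift}
The class $\rho(\mu_j)$ has a lift $T_j\in G$ whose square is a product
of at least $N_j$ twists about disjoint essential curves.
\end{lem}
{\bf Proof.} Let $g\ge2$. A product of twists about disjoint
non-contractible curves determines the isotopy classes of the curves and
their multiplicities \cite[Lemma~3.17]{FM}. As $\mu_j$ commutes with
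$\iota$, these data are $\iota$-invariant. Represent the classes by
geodesics of an $\iota$-invariant hyperbolic metric on $C$. The geodesics
have disjoint thin collars $(\R/\Z)\times[-1,1]$, which $\iota$ permutes.
On the collar of a geodesic $c$ write the twist as
\[
t_c(u,v)=(u+h(v),v),
\]
where $h=0$ near $-1$, $h=\frac12$ on $[-\frac12,\frac12]$, and
$h(-v)=1-h(v)$. In suitable coordinates there are three cases.
\begin{itemize}
\item[(a)] $\iota(c)\ne c$. Then $t_c\cdot\iota t_c\iota$ descends to one
twist about the image of $c$.
\item[(b)] $\iota(u,v)=(u+\frac12,v)$. Then $t_c$ descends to the square
of a twist.
\item[(c)] $\iota(u,v)=(-u,-v)$. The collar covers a disc with two branch
points, and $t_c$ descends to a half-twist. On the image of
$\{|v|\le\frac12\}$ this is an involution exchanging the two points. Its
square is one twist, supported in the remaining annulus.
\end{itemize}
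If $g=1$, the vanishing cycles are parallel, so in a suitable basis
$\mu_j$ is the $N_j$-th power of $(u,v)\mapsto(u+v,v)$. The straight-line
isotopy from this map to a twist of type (c) about the circle $v=\frac12$
commutes with $\iota$. So the same description holds.

Multiplying these maps, with their multiplicities, gives a
representative $\tau$ of $\rho(\mu_j)$. Its square is a product of twists
about disjoint curves: two for each pair of vanishing cycles of type (a),
four for each cycle of type (b), and one for each cycle of type (c).
Each of these curves is covered by curves isotopic to vanishing cycles.
It is therefore essential, because a disc with at most one branch point
is covered by discs.

Near the punctures $\tau^2$ is the identity, and $\tau$ itself is the
identity near each puncture that it fixes. We can therefore choose small
parametrized discs around the punctures which $\tau$ permutes, respecting
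the parametrizations. An ambient isotopy carries them to the $U_i$.
Conjugating $\tau$ by its final map gives $T_j$. \hfill$\Box$

\section{The degree character}\label{sec-degree}

The degree adds up the twisting between all pairs of punctures.

\begin{lem}\label{lem-degree}
There is a homomorphism $\deg:G\to\Z$ such that $\deg t_c=k(n-k)$
whenever $c$ has $k$ punctures on one side.
\end{lem}
{\bf Proof.} Mark the point $p_i(r\sqrt{-1})$ on each circle
$\partial U_i$. For an unordered pair $e=\{i,l\}$ of distinct punctures,
let $A_e\subset S^2$ be the annulus between $\partial U_i$ and
$\partial U_l$, with the other punctures filled in. Let $Z_e$ be the set
of homotopy classes of arcs in $A_e$ joining its two marked boundary
points. The twist of $A_e$ generates a simply transitive action of $\Z$
on $Z_e$, which we write additively.

A framed $\phi$ maps $A_e$ to $A_{\phi(e)}$, preserving the orientation
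and the marked points. So it induces a $\Z$-equivariant bijection
$Z_e\to Z_{\phi(e)}$. Choose $a_e\in Z_e$ for every $e$, and define
integers $m_e(\phi)$ by
\[
\phi(a_e)=a_{\phi(e)}+m_e(\phi).
\]
Then $m_e(\phi\psi)=m_{\psi(e)}(\phi)+m_e(\psi)$, so
$\deg\phi:=\sum_e m_e(\phi)$ is a homomorphism. If $c$ separates the two
punctures of $e$, it is a core of $A_e$ and $m_e(t_c)=1$. Otherwise it
bounds a disc in $A_e$ and $m_e(t_c)=0$. The first case occurs for
$k(n-k)$ pairs. \hfill$\Box$

\section{Displacements}\label{sec-displacement}

For a framed $\phi$, let $\phi_i:\HH\to\HH$ be the unique lift that
satisfies $p_{\phi(i)}\circ\phi_i=\phi\circ p_i$ and is the identity on
$B$. By uniqueness, $\phi_i$ commutes with $z\mapsto z+1$, and
$(\phi\psi)_i=\phi_{\psi(i)}\psi_i$.

Outside a compact set $\phi$ is a local isometry, so $\phi_i$ is
bi-Lipschitz. Like every bi-Lipschitz homeomorphism of $\HH$, it extends
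to a homeomorphism of $\HH\cup\R\cup\{\infty\}$ (see \cite[\S8.2]{FM}).
The extension fixes $\infty$, and on $\R$ it is increasing and commutes
with the unit translation. A framed isotopy moves points a bounded
distance, so it does not change the boundary values. Hence $G$ acts on
$\R^n$ by
\[
(\phi x)_{\phi(i)}=\phi_i(x_i).
\]

\begin{lem}\label{lem-action}
{\em (i)} The twist $\delta_i$ subtracts $1$ from the $i$-th coordinate
and fixes the other coordinates.

\noindent{\em (ii)} Each $T_j$ has a fixed point in $\R^n$.
\end{lem}
{\bf Proof.} (i) Support $\delta_i$ in a cusp neighborhood $U'$ slightly
larger than $U_i$. For each $l$, the set $p_l^{-1}(S-U')$ is the
complement of disjoint horoballs. It is connected and accumulates at
every point of $\R$, and on it the lift $(\delta_i)_l$ agrees with a deck
transformation. If $l\ne i$, the set contains $B$, so this transformation
is the identity. If $l=i$, the set is separated from $B$ by a horizontal
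strip covering the twisting annulus, so the transformation is
$z\mapsto z-1$.

(ii) Remove from $S$ the open annuli that support the twists in $T_j^2$.
Let $W_i$ be the component containing $B$ of the preimage, under $p_i$,
of what remains. The lift $(T_j^2)_i$ is the identity on $B$, and hence
on $W_i$. The boundary of $W_i$ contains a lift of an essential curve.
Such a curve is homotopic to a closed geodesic, so its lift has two
distinct endpoints at infinity. Let $x_i$ be one that lies in $\R$. Then
$T_j^2$ fixes $x=(x_1,\dots,x_n)$. Thus $T_j$ exchanges $x$ and $T_jx$,
and so fixes their coordinatewise maximum. \hfill$\Box$

\begin{defi}
The \emph{displacement} from $x\in\R^n$ to $y\in\R^n$ is the integer
\[
d(x,y)=\sum_{i=1}^n\lceil x_i-y_i\rceil .
\]
\end{defi}

For $m\in\Z$ the conditions $x_i\le y_i+m$ and
$\phi_i(x_i)\le\phi_i(y_i)+m$ are equivalent, so $d$ is $G$-invariant.
From $\lceil a+b\rceil\le\lceil a\rceil+\lceil b\rceil$ and
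$\lceil a\rceil+\lceil-a\rceil\le1$ we get
\begin{equation}\label{eq-d}
d(x,z)\le d(x,y)+d(y,z),\qquad d(x,y)+d(y,x)\le n .
\end{equation}

\begin{lem}\label{lem-bound}
If $\phi\in G$ is a product of $m$ elements, each with a fixed point in
$\R^n$, then $d(y,\phi y)\le mn$ for all $y\in\R^n$.
\end{lem}
{\bf Proof.} If $Tx=x$, then
\[
d(y,Ty)\le d(y,x)+d(Tx,Ty)=d(y,x)+d(x,y)\le n.
\]
For a product use $d(y,\phi\psi y)\le d(y,\phi y)+d(y,\psi y)$, which
follows from \eqref{eq-d} and invariance. \hfill$\Box$

\section{The proof of Theorem~\ref{thm-main}}\label{sec-proof}

By \eqref{eq-relation} and \eqref{eq-kernel} there are integers $k_i$
with
\begin{equation}\label{eq-lifted}
T_1T_2\cdots T_D=\delta_1^{k_1}\cdots\delta_n^{k_n}.
\end{equation}
We estimate $K=k_1+\dots+k_n$ from both sides.

By Lemma~\ref{lem-degree}, $\deg\delta_i=n-1$, and a twist about an
essential curve has degree at least $2(n-2)$. Lemma~\ref{lem-lift} then
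gives $\deg T_j\ge(n-2)N_j$. Taking degrees in \eqref{eq-lifted}, we find
\[
(n-2)N\le(n-1)K .
\]

In particular $K>0$. By Lemma~\ref{lem-action} the right side of
\eqref{eq-lifted} has no fixed point while $T_1$ has one, so $D\ge2$.
Let $x$ be fixed by $T_1$ and $y$ by $T_D$. Lemma~\ref{lem-action}(i),
the invariance of $d$, \eqref{eq-d} and Lemma~\ref{lem-bound} give
\[
\begin{split}
d(x,y)+K&=d(x,T_1\cdots T_D\,y)\\
&=d(x,T_2\cdots T_{D-1}\,y)\le d(x,y)+n(D-2).
\end{split}
\]
Hence $K\le n(D-2)$, and
\[
N\le\frac{n(n-1)}{n-2}\,(D-2)=\frac{(g+1)(2g+1)}{g}\,(D-2).
\]
Since $g+1\le2g$, this is at most $(4g+2)D$. \hfill$\Box$

\section{Concluding remarks}\label{sec-remarks}

Write $c_g=(g+1)(2g+1)/g=2g+3+1/g$.

\bigskip

\noindent
{\bf (i)} Equality occurs in every genus, even with a section and with
no separating vanishing cycles.

Consider the following base change of a classical family built from
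Chebyshev polynomials (compare \cite{TTV}):
\[
y^2=(x-2)\prod_{\zeta^{n-1}=1}\bigl(x-\zeta s-\zeta^{-1}s^{-1}\bigr).
\]
It has the section $(x,y)=(2,0)$. Substituting $x=X/s$ and
$y=Y/s^{g+1}$ extends it over $s=0$ with the smooth fiber
$Y^2=X(X^{n-1}-1)$, and $s=\infty$ is symmetric.

Two of the roots $x_1,\dots,x_n$ of the right side meet exactly when
$s^{2n-2}=1$, and three never meet. So $D=2n-2$. Each singular fiber is
nodal, and is either irreducible or has two components meeting in $g+1$
points. Thus no node separates. Where $(x_i-x_l)^2$ vanishes to order
$a$, the surface has an $A_{a-1}$ singularity, whose minimal resolution
is semistable with $a$ nodes. Hence $N$ is the number of zeros in
${\mathbb C}^*$ of $\prod_{i\ne l}(x_i-x_l)$. Every factor has simple
poles at $0$ and $\infty$, so $N=2n(n-1)=c_g(D-2)$.

\bigskip

\noindent
{\bf (ii)} Over a base of genus $b\ge1$ one has $N\le c_g(D+2b-2)$. An
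extension of this kind is asked for in \cite[\S6]{BKP}.

Relation \eqref{eq-relation} now contains $b$ commutators as well. Their
images in $\Gamma_n$ lift to commutators in $G$, because $G\to\Gamma_n$
is onto. By invariance and \eqref{eq-d} we have
$d(y,\phi y)+d(y,\phi^{-1}y)\le n$, so a commutator displaces every point
by at most $2n$. It also has degree zero. The argument of
section~\ref{sec-proof} therefore gives
\begin{equation}\label{eq-base}
N\le c_g(D+2b).
\end{equation}
Applied to the pullback by a connected unramified cover of degree $m$,
this reads $mN\le c_g\bigl(m(D+2b-2)+2\bigr)$. Now let $m\to\infty$.

The constant $c_g$ already appears in work of Calegari, Monden and Sato
\cite[Theorem~1.7]{CMS}. They show that for $g\ge2$ a non-separating
twist in $\Delta_g$ has stable commutator length at most $1/(2c_g)$. The
case $D=1$ of \eqref{eq-base} gives the opposite inequality, so their
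bound is the exact value.

\bigskip

\noindent
{\bf (iii)} Two numerical statements in the literature should be
compared with these bounds.

The genus three example at the end of \cite{Be} is said to have $D=5$ and
$N=40$, whereas Theorem~\ref{thm-main} allows a hyperelliptic family at
most $28$ nodes. That count is already incompatible with the two
inequalities used in \cite{Be}, which would force the integer $K_f^2$ to
satisfy $80/7\le K_f^2<12$.

Next, the degree that each vanishing cycle, or conjugate pair of cycles,
contributes to $T_j$ is at least twice its coefficient in the
Cornalba--Harris formula \cite{CH} for $(8g+4)\deg f_*\omega_f$. For
algebraic semistable hyperelliptic families with $D>0$, our estimate for
$K$ thus yields $\deg f_*\omega_f\le\frac{g+1}{4}(D+2b-2)$. Larger ratios
are asserted in \cite[Theorem~1.4]{Bi}. We have not examined the examples
behind that statement. The estimate implies that they cannot be
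semistable with the stated invariants.

\end{document}
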